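\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\Re{\operatorname{Re}}
\def\Hom{\operatorname{Hom}}
\def\dl{d\!\log}

\begin{document}
\begin{center}
{\bf JORDAN TYPES AND INTEGRAL ALEXANDER MODULES}\\
{\bf OF HYPERSURFACE COMPLEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1truecm

\section{Introduction}

Let $f:\C^{n+1}\to\C$, $n>0$, be a polynomial whose generic fiber $F$ is connected. Set $X=f^{-1}(0)$ and $M_X=\C^{n+1}\setminus X$, and let $\F$ be the infinite cyclic covering of $M_X$ defined by $f$. The Alexander modules $H_q(\F,\Z)$ and $H_q(\F,\C)$ are finitely generated over $\Lambda_\Z=\Z[t^{\pm1}]$ and $\Lambda=\C[t^{\pm1}]$, respectively. Libgober [Li] studied them for hypersurfaces with isolated singularities. For arbitrary $f$, Dimca and N\'emethi [DN, 4.5 and 5.4] proved that the torsion of $H_q(\F,\C)$ is a quotient of $H_q(F,\C)$, that it vanishes for $q>n$, and that the eigenvalues of $t$ on it are roots of unity.

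Later work has restricted the Jordan blocks of $t$. They have size one when $X$ is reduced and transversal at infinity [Ma]. A general bound was given in [BLW]; see also [Su]. Elduque, Geske, Herrad\'on Cueto, Maxim and Wang [EGHMW] lowered it to $\lfloor q/2\rfloor+1$, for any smooth variety with a map to $\C^*$. The authors of [EGHMW] and [EH] knew no block of size two in that setting, and the example in [EHMW] is singular.

Here we ask which modules actually occur, and we give two answers. The first completes the theorem of Dimca and N\'emethi in each degree and at each eigenvalue. For a root of unity $a$, put
$$\kappa_a(q)=\lfloor q/2\rfloor+1\ \ \mbox{if $a\ne1$},\qquad \kappa_1(q)=\lceil q/2\rceil .$$

\vspace{1mm}
\noindent{\em For $1\le q\le n$, the $(t-a)$-torsion parts of the modules $H_q(\F,\C)$, as $f$ varies, are exactly the finite direct sums of modules $\Lambda/(t-a)^k$ with $k\le\kappa_a(q)$} (Theorem \ref{A}).
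\vspace{2mm}

So the bound of [EGHMW] is optimal for every $a\ne1$, and it drops by one for $a=1$ and $q$ even. There is no other condition on the sizes of the blocks or on their number.

The second answer is a converse to the theorem of Dimca and N\'emethi over the integers. The Alexander polynomial of a $\Lambda_\Z$-module $A$ is the characteristic polynomial of $t$ on the torsion of $A\otimes\C$.

\vspace{2mm}
\noindent{\em A finitely generated $\Lambda_\Z$-module is isomorphic to some $H_q(\F,\Z)$ if and only if the roots of its Alexander polynomial are roots of unity. If its Jordan blocks have size at most $\ell$, where $\ell\ge1$, it occurs in every degree $q\ge2\ell+12$, with $f$ irreducible} (Theorem \ref{B}).
\vspace{2mm}

A block of size $\ell$ forces $q\ge2\ell-2$, so this range is optimal up to an additive constant. We do not close the remaining gap; see \ref{rem}. Theorem \ref{B} also characterizes the modules $\pi_n(M_X)$ which occur, for some $n$, for the h-good polynomials of [DN].

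Section 2 extends the Alexander modules to varieties with a function. Section 3 deals with Jordan types. In section 4 we replace a diagram of smooth varieties by a single polynomial, with a controlled shift of degrees, and in section 5 we build the diagram needed for a given integral module. The last section contains explicit reduced polynomials which attain the bounds.

\section{Topological preliminaries}

\subsection{Two homology theories}\label{EV}
Our varieties $Y$ are complex, possibly disconnected or empty, and come with a regular function $g$. Morphisms commute with the functions. Put
$$Y^+=\{(y,\theta)\in Y\times\R:\ \Re(e^{-i\theta}g(y))>0\},$$
$$E_*(Y)=H_*(Y\times\R,Y^+),\qquad V_*(Y)=H_*(Y,\{\Re g>R\})\quad(R\gg0).$$
The variable $t$ acts on $E_*(Y)$ by $\theta\mapsto\theta+2\pi$. We write $E_*(Y,g)$ to specify the function, $E_*(f)$ for a polynomial, and $\cE(Y)$ for the chain complex computing $E_*(Y)$. The groups $V_*(Y)$ are the homology of $Y$ relative to a generic fiber, known as rapid decay homology; cf.\ [KS].

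The space $Y^+$ is naturally homotopy equivalent to $\tilde Y=\{(y,\lambda):g(y)=e^\lambda\}$. This gives the following facts.

\vspace{1mm}
(a) $E_{q+1}(f)=\tilde H_q(\F)$ and $V_{q+1}(f)=\tilde H_q(F)$.

(b) If $g$ has no zeros, then $E_{q+1}(Y)=H_q(\tilde Y)$. This comes from the natural exact sequence $0\to C_*(\tilde Y)\stackrel{t-1}{\to}C_*(\tilde Y)\to C_*(Y)\to0$.

(c) If $g$ is a fibration over $\C^*$, the slice $\theta=0$ gives $V_*(Y)=E_*(Y)$.

(d) Both theories vanish on $(Y\times\C,g+u)$, where $u$ is the coordinate on $\C$. Indeed, $g+u$ is then itself a coordinate.

\subsection{Duality}\label{dual}
For a constructible complex $\cF$ on any variety $W$, put
$$E_c^i(W,\cF)=H^{i+1}_c((W\times\R)\setminus W^+,\cF),$$
omitting $\cF$ when it is $\Z$. These groups depend only on $Rg_!\cF$ and have the usual long exact sequences. An affine bundle of rank $\rho$ shifts them by $2\rho$. If $\cF$ is a sheaf, they vanish for $i>2\dim W$. If $Y$ is smooth of pure dimension $e$ and $W\subset Y$ is closed, Poincar\'e duality gives
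\begin{equation*}
E_i(Y,Y\setminus W)=E_c^{2e-i}(W).\tag{1}
\end{equation*}
For a smooth divisor $W$ this is $E_{i-2}(W)$.

A closed half-plane has no compactly supported cohomology with constant coefficients, and no $H^2_c$ with coefficients in any constructible sheaf. Projecting to $\R$, we get, for the identity function on $\C$,
\begin{equation*}
E^*_c(\C,\cF)=0\ \mbox{ for $\cF$ constant},\qquad E^i_c(\C,\cF)=0\ \mbox{ for $\cF$ a sheaf and $i\ge2$}.\tag{2}
\end{equation*}
Everything in this paragraph also holds for $V_*$, with $V_c^i=H^i_c(\{\Re g\le R\},\cF)$.

\subsection{Changing the dimension}\label{lef}
Let $U\subset\C^N$ be a smooth irreducible locally closed subvariety and $L$ a generic affine subspace. The Lefschetz theorem [GM, II.1.2] says that the pair $(U,U\cap L)$ is $\dim(U\cap L)$-connected. Apply it to $M_X$ and $F$, with $\dim L=n+1\ge2$. We see that $f|_L$ has a connected generic fiber and the same modules $H_q(\F,\Z)$ as $f$ for $q\le n$. If $f$ is irreducible, so is $f|_L$, by Bertini's theorem. We may also add unused variables. Hence a module realized in degree $q\geq 1$ is realized on $\C^{n+1}$ for every $n\ge q$.

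\vspace{2mm}
We need the following form of the Thom--Sebastiani theorem, cf.\ [Ne].

\subsection{Proposition}\label{TS}
{\em Let $Y_1,\dots,Y_k$ be smooth, with functions $g_j$ which are $C^\infty$ fibrations over $\C^*$. With complex coefficients,
$$E_*\Big(\prod Y_j,\sum g_j\Big)\cong\bigotimes_j E_*(Y_j),$$
where the tensor product is over $\C$ and $t$ acts diagonally. The isomorphism is compatible with isomorphisms of the factors and, with the Koszul signs, with their permutations.}

\begin{proof}
Let $Y=\prod Y_j$ and $r_j=\Re(e^{-i\theta}g_j)$. Put $O_j=\{r_j>0\}\subset Y\times\R$ and $O=\bigcup O_j\supset Y^+$. Lift the radial flow of $\C^*$ to each $\{g_j\neq0\}$, and move the $j$-th coordinate for the time $\tau\max(0,r_j-\epsilon)$. This homotopy preserves $O$ and $Y^+$. For small $\epsilon$ and large $\tau$, it carries a given compact subset of $O$ into $Y^+$. So $H_*(O,Y^+)=0$.

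Lifts of the rotation flow trivialize each intersection of sets $O_j$ over $\R$. By Mayer--Vietoris, $(Y\times\R,O)$ has the cohomology of its slice $\theta=0$. This slice is the product of the pairs $(Y_j,\{\Re g_j>0\})$. By the K\"unneth formula, the cup product
$$\bigotimes H^*(Y_j\times\R,Y_j^+)\to H^*(Y\times\R,O)$$
is an isomorphism. It has the stated equivariance, and we dualize.
\end{proof}

\section{Jordan types}

In this section the coefficients are complex. A subscript $a$ on a $\Lambda$-module denotes localization at $(t-a)$.

\subsection{Proposition}\label{bound}
{\em For $q\ge1$, the Jordan blocks with eigenvalue $a$ on the torsion of $H_q(\F,\C)$ have size at most $\kappa_a(q)$.}

\begin{proof}
Let $\mathcal T$ be the torsion of $H_q(\F,\Q)$, and put $N=\log t^m$, where $t^m$ is unipotent on $\mathcal T$. By [EGHMW, Theorems 1.0.2--1.0.4], $\mathcal T$ has a mixed Hodge structure with weights in $[-2q,-q]$, the operator $N$ lowers weights by 2, and $\mathcal T\to H_q(M_X,\Q)$ is a morphism of mixed Hodge structures. So $N^j=0$ for $2j>q$, which is their bound.

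Now let $a=1$. By [De, 3.2.17], $W_qH^q(M_X)$ is the image of $H^q(\mathbb P^{n+1})$. This image is zero, since the map factors through $H^q(\C^{n+1})$. Thus $H_q(M_X)$ has weights $\le-q-1$. By the Wang sequence, the kernel of $\mathcal T\to H_q(M_X)$ is $(t-1)\mathcal T$. Strictness gives
$$\mathcal T=W_{-q-1}\mathcal T+(t-1)\mathcal T .$$
For $j=\lceil q/2\rceil$, the submodule $\ker N^j$ contains $W_{-q-1}\mathcal T$. By Nakayama's lemma it contains the whole $(t-1)$-torsion.
\end{proof}

\subsection{Theorem}\label{A}
{\em Let $1\le q\le n$, let $a$ be a root of unity, and let $k_1,\dots,k_r$ be positive integers. There is a polynomial $f:\C^{n+1}\to\C$ with connected generic fiber such that the $(t-a)$-torsion of $H_q(\F,\C)$ is $\bigoplus_i\Lambda/(t-a)^{k_i}$ if and only if $k_i\le\kappa_a(q)$ for all $i$.}

\vspace{2mm}
The condition is necessary by \ref{bound}. For the converse, we first construct many blocks of size two. Then we tensor them, and extract the required summands with a finite group.

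\subsection{Lemma}\label{susp}
{\em Let $G,H$ be polynomials on an affine space $\A$. Put $M=\{H\ne0\}$ and $\phi=G+(zH)^d$ on $\A\times\C$. If $E_*(\A,G)_a=E_*(M,G)_a=0$, then the open embedding $(x,z)\mapsto(x,z/H(x))$ induces an isomorphism $E_*(M\times\C,G+z^d)_a\cong E_*(\phi)_a$.}

\begin{proof}
We have $\phi=G$ on $\{H=0\}\times\C$. By (1), the relative groups of the embedding are those of the pair $(\A,M)$ with the function $G$. They vanish after localization.
\end{proof}

\subsection{Lemma}\label{inv}
{\em Let $\phi$ be a polynomial on $\C^N$ with connected generic fiber and $\phi(0)=0$, invariant under a linear action of a finite group $\Gamma$. Let $m\ge3$, and assume that $E_i(\phi)_a=0$ for $i<m$. Then there is a polynomial $f$ with connected generic fiber such that $E_m(f)_a\cong(E_m(\phi)_a)^\Gamma$.}

\begin{proof}
By the Riemann existence theorem, some $B=\{\delta\ne0\}\subset\C$ has a connected \'etale Galois covering $B'$ with group $\Gamma$. The vector bundle $U=(B'\times\C^N)/\Gamma$ over $B$ is algebraically trivial. So $\phi$ defines an element $f_0\in\mathcal O(B)[\xi_1,\dots,\xi_N]$ without constant term. For large $\nu$,
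$$f(b,\xi)=f_0(b,\delta(b)^\nu\xi)$$
is a polynomial which vanishes on $W=\{\delta=0\}\subset\C^{N+1}$. The complement of $W$, with the function $f$, is isomorphic to $U$.

As $W$ is a union of parallel hyperplanes, $E_i(W)=H_i(W)=0$ for $i>0$. By (1), $E_m(f)=E_m(U)$. The pair $(U\times\R,U^+)$ is a fiber bundle over $B$ with structure group $\Gamma$. Its homology spectral sequence gives
$$E_m(U)_a=H_0(B,E_m(\phi)_a)\cong(E_m(\phi)_a)^\Gamma .$$
The generic fiber of $f$ is a bundle over $B$ with connected fibers.
\end{proof}

\subsection{Proposition}\label{block}
{\em To a non-empty finite set $\cR=\cR_0\sqcup\cR_1$ one can attach polynomials $g,h$ on an affine space $\A$ with the following properties, where $M=\{h\ne0\}$.

(i) $g(0)=0$, the set $M^*=\{g\ne0\}$ lies in $M$, and $g:M^*\to\C^*$ is a trivial fibration. In particular, $t$ is unipotent on $E_*(\A,g)$ and on $E_*(M,g)$.

(ii) $E_i(M,g)=0$ for $i<2$, and
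$$E_2(M,g)=\bigoplus_{\alpha\in\cR_1}\Lambda/(t-1)^2\ \oplus\ \bigoplus_{\alpha\in\cR_0}\Lambda/(t-1).$$

(iii) Bijections respecting the decomposition of $\cR$ act by permuting coordinates. They preserve $g$ and $h$, and permute the summands in (ii) accordingly.}

\begin{proof}
Put $\bar\cR=\cR\cup\{*\}$. The coordinates are $x$, the $y_\alpha$ for $\alpha\in\bar\cR$, and the $\rho_\alpha$ for $\alpha\in\cR$. Set $\rho_*=0$ and
$$\delta=\prod_{\alpha\ne\beta}(\rho_\alpha-\rho_\beta),\qquad P(x)=\prod_{\alpha}(x-\rho_\alpha),$$
with indices in $\bar\cR$. Let $\Omega$ be the open set $\{\delta\ne0\}$ in the space of the $\rho_\alpha$. For $\alpha\in\bar\cR$, let $Q_\alpha\in\mathcal O(\Omega)[x]$ be the interpolation polynomial of degree $\le|\cR|$ with
$$Q_\alpha(\rho_\alpha)=0,\qquad Q_\alpha(\rho_*)=\rho_\alpha\ \mbox{ if }\alpha\in\cR_0,\qquad Q_\alpha(\rho_\beta)=1\ \mbox{ in all other cases}.$$
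Define
$$u_\alpha=Q_\alpha(x)+y_\alpha P(x)=(x-\rho_\alpha)h_\alpha,\qquad g=\prod u_\alpha,\qquad M=\Big\{\delta\ne0,\ \prod h_\alpha\ne0\Big\}.$$

The values $Q_\alpha(0)$ are polynomials, and $Q_*(0)=P(0)=0$. So, for large $\nu$, the substitution $x\mapsto\delta^\nu x$ turns all the $u_\alpha$ into polynomials, with $u_*$ divisible by $\delta$. Let $h$ be $\prod h_\alpha$ times a power of $\delta$ which makes it a polynomial divisible by $\delta$. We take the least exponents that work. The substitution is invertible over $\Omega$, so we compute in the original coordinates.

The functions $\rho,x,u_\alpha$ identify $M^*$ with $\{(\rho,x):\delta P\neq0\}\times(\C^*)^{\bar\cR}$. This proves (i), and shows that the fiber $F$ of $g$ is connected. The complement $M\setminus M^*$ is the disjoint union of the smooth divisors $D_\beta=\{x=\rho_\beta\}$. Each of them is $\Omega\times\C^*\times\C^{|\cR|}$, where $h_\beta$ is the coordinate on $\C^*$.

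Every class in $H^1(M^*)$ can be written uniquely as
$$\eta=\eta_0+\sum m_\alpha\dl(x-\rho_\alpha)+\sum n_\alpha\dl u_\alpha,\qquad\eta_0\in H^1(\Omega).$$
The forms $\dl u_\alpha$ show that the residue map $H^1(M^*)\to\C^{\bar\cR}$ is onto. So, for $i=1,2$, the Gysin sequence identifies $H^i(M)$ with the classes in $H^i(M^*)$ having no residues. The map $H^*(M^*)\to H^*(F)$ is onto, and its kernel is the ideal generated by $\dl g$. Hence $H^1(M)\to H^1(F)$ is injective, and its cokernel has the basis $\dl u_\alpha$, $\alpha\in\cR$. In particular $E_0(M)=E_1(M)=0$.

The kernel of $H^2(M)\to H^2(F)$ consists of the classes $\dl g\wedge\eta$ without residues. We may assume that $n_*=0$. The residue along $D_\beta$ is
$$\big(\eta-(m_\beta+n_\beta)\dl g\big)|_{D_\beta}.$$
Its coefficient of $\dl h_\beta$ is $-m_\beta$, so all the $m_\beta$ must vanish. The residue is then $\eta_0$ for $\beta\in\cR$, and $\eta_0+\sum_{\alpha\in\cR_0}n_\alpha\dl\rho_\alpha$ for $\beta=*$. So the kernel has the basis
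$$\omega_\alpha=\dl g\wedge\dl u_\alpha,\qquad\alpha\in\cR_1 .$$
These logarithmic forms have zero residue forms, so they are holomorphic on $M$.

The dual of $E_2(M)$ is $H^2$ of the mapping cone of $\tilde M\to M$, where $\tilde M\simeq F$. By the above, it has a basis of relative de Rham cocycles
$$e_\alpha=(0,\dl u_\alpha)\quad(\alpha\in\cR),\qquad e'_\alpha=(\omega_\alpha,\lambda\,\dl u_\alpha)\quad(\alpha\in\cR_1),$$
where $\lambda=\log g$ on $\tilde M$. We have $te_\alpha=e_\alpha$ and $te'_\alpha=e'_\alpha+2\pi i\,e_\alpha$. This proves (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By \ref{lef}, the number of variables does not matter. For $r=0$ take $f$ linear. Let $r\ge1$. Put $(\mu,\epsilon')=(1,0)$ if $a\neq1$, and $(\mu,\epsilon')=(-1,1)$ if $a=1$. Write $q=2k+\epsilon+\epsilon'$ with $\epsilon\in\{0,1\}$. Then $\kappa_a(q)=k+1$. Let $d\ge2$ be the order of $a/\mu$.

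If $k=0$, then $q=1$, or $q=2$ and $a=1$, and all the $k_i$ are 1. Let $P(x)$ be non-constant with simple roots. The polynomial $y^dP(x)$ is a fibration over $\C^*$. Its fiber is a connected cyclic covering of $\{P\neq0\}$, and its monodromy is a deck transformation. On $H_1$ of the fiber, the eigenvalue $1$ has multiplicity $\deg P$, and every other $d$-th root of unity has multiplicity $\deg P-1$. This settles $q=1$. For $q=2$ use $y^2P(x)+z^2$ and \ref{TS}.

Now let $k\ge1$ and $S=\{1,\dots,k\}$. Let $I$ be the disjoint union, over $i=1,\dots,r$, of the sets of $(k_i-1)$-element subsets of $S$. For $j\in S$, apply \ref{block} with
$$\cR=I\times\mu_d,\qquad\cR_1=\{(\iota,\zeta):j\in\iota\},$$
where $\mu_d$ is the group of $d$-th roots of unity. We get $g_j,h_j,M_j$, with
$$E_2(M_j)=\bigoplus_{\iota\in I}W_{j\iota}\otimes\C[\mu_d].$$
Here $W_{j\iota}$ is $\Lambda/(t-1)^2$ if $j\in\iota$, and $\Lambda/(t-1)$ otherwise. Use separate variables for each $j$, and put
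$$G=\sum g_j+\epsilon u+\epsilon'v^2,\qquad H=u^\epsilon\prod h_j,\qquad\phi=G+(zH)^d .$$
The variable $u$ is present only if $\epsilon=1$, and $v$ only if $\epsilon'=1$. For generic $c$, the polynomial $G-c$ is square-free and prime to $H$, so $\phi-c$ is irreducible by Eisenstein's criterion.

The theory $E_*$ of each of $(\C^*,u)$, $(\C,v^2)$ and $(\C,z^d)$ is concentrated in degree 1. It has simple eigenvalues, which are $1$, $-1$ and the elements of $\mu_d\setminus\{1\}$, respectively. By \ref{TS}, the only possible eigenvalue on $E_*(\A,G)$ and on $E_*(\{H\neq0\},G)$ is $\mu\ne a$. Then \ref{susp} and \ref{TS} show that $E_i(\phi)_a=0$ for $i\le q$, and that
$$E_{q+1}(\phi)_a=L\otimes\bigotimes_{j\in S}E_2(M_j).$$
Here $L$ is a line on which $t$ acts by $a$. The action of $\mu_d$ on the variable $z$ induces a faithful character on $L$.

Let $\Gamma'\subset\mu_d^{S\times I}$ be the group of arrays $(\zeta_{j\iota})$ for which $\chi=\prod_j\zeta_{j\iota}$ is independent of $\iota$. It acts on the $j$-th group of variables through translations on $I\times\mu_d$. The symmetric group $\mathfrak S_k$ permutes the groups of variables, acting at the same time on $I$. Put $\Gamma=\Gamma'\rtimes\mathfrak S_k$, and extend $\chi$ trivially on $\mathfrak S_k$. Let $\Gamma$ act on $z$ so that it acts on $L$ by $\chi^{-1}$. Then $\phi$ is invariant.

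The characters of $\mu_d^{S\times I}$ are arrays $(n_{j\iota})$ over $\Z/d$. Such a character restricts to $\chi$ on $\Gamma'$ exactly when $n_{j\iota}=c_\iota$ for all $j$, with $\sum c_\iota=1$. A character occurring in $\bigotimes E_2(M_j)$ has at most one non-zero entry for each $j$. So one $c_\iota$ is 1 and the others are 0. Hence
$$(E_{q+1}(\phi)_a)^{\Gamma'}=L\otimes\bigoplus_{\iota\in I}\ \bigotimes_{j\in S}W_{j\iota}.$$
The group $\mathfrak S_k$ permutes the factors without signs, since they have even degree. Its invariants are
$$L\otimes\bigoplus_{i=1}^r\operatorname{Sym}^{k_i-1}\big(\Lambda/(t-1)^2\big)\cong\bigoplus_{i=1}^r\Lambda/(t-a)^{k_i}.$$
Since $q+1\ge3$, Lemma \ref{inv} finishes the proof.\qed

\section{From smooth varieties to polynomials}

In sections 4 and 5 the coefficients are integral.

An {\em $r$-cube} is a commutative diagram of smooth affine varieties $Y_J$, for $J\subset\{1,\dots,r\}$, with maps $Y_J\to Y_{J'}$ for $J'\subset J$. Let $E_*(Y_\bullet)$ be the homology of the total complex $\bigoplus_J\cE(Y_J)[|J|]$, and define $V_*(Y_\bullet)$ in the same way. The next proof uses deformation spaces, as Asok, Dubouloz and {\O}stv{\ae}r [ADO] do to model suspensions.

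\subsection{Proposition}\label{cube}
{\em For every $r$-cube there is a smooth affine variety $Y$ such that $E_{i+r}(Y)\cong E_i(Y_\bullet)$ and $V_{i+r}(Y)\cong V_i(Y_\bullet)$ for all $i$.}

\begin{proof}
We treat $E$; the same argument applies to $V$. First let $Y'\subset Y$ be a closed embedding of smooth affine varieties, with ideal $I$. Give
$$D=\operatorname{Spec}\mathcal O(Y)[u,I/u]$$
the function $g+u$. This variety is smooth. Its open part $\{u\ne0\}$ is $Y\times\C^*$, and its divisor $\{u=0\}$ is the normal bundle of $Y'$. The subvariety $Y'\times\C\subset D$ meets this divisor transversally along the zero section. By the Thom isomorphism,
$$(Y'\times\C,Y'\times\C^*)\to(D,Y\times\C^*)$$
induces an isomorphism on $E_*$. By \ref{EV}(d), $\cE(D)$ is therefore quasi-isomorphic to the cone of $\cE(Y'\times\C^*)\to\cE(Y\times\C^*)$.

Next, we have
$$\cE(Y\times\C^*)[1]\simeq\cE(Y\times\C,Y\times\C^*)\simeq\cE(Y)[2],$$
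and the same for $Y'$. The first step is \ref{EV}(d). For the second, the open sets $(Y\times\C)^+$ defined by $g+u$ and by $g$ have the same trace on $\{u=0\}$. We compare both with their intersection by excision, and apply the K\"unneth formula. Thus
$$\cE(D)\simeq\operatorname{Cone}(\cE(Y')\to\cE(Y))[1].$$
The variety $D$ and all these quasi-isomorphisms are natural in the pair $(Y,Y')$.

Now view an $r$-cube as a map $Y'_J\to Y_J$ of $(r-1)$-cubes. By induction on $|J|$, choose finite-dimensional generating subspaces $L_J\subset\mathcal O(Y'_J)$ which contain the pull-backs of the earlier ones. Replacing $Y_J$ by $Y_J\times L_J^*$ makes all the maps $Y'_J\to Y_J$ closed embeddings, and does not change the homology. The varieties $D_J$ form an $(r-1)$-cube whose homology is shifted by one. We conclude by induction.
\end{proof}

The next result replaces $Y$ by a polynomial, with a shift that does not depend on $\dim Y$. We use a discriminant with its alternating resolution, in the manner of [Va] and [GoM], followed by dimensional reduction as in [KS].

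\subsection{Proposition}\label{poly}
{\em Let $Y$ be smooth and affine, let $j\ge1$, and assume that $V_i(Y)=0$ for $i\le j$. There is an irreducible polynomial $f$, with simply connected generic fiber, such that}
$$E_{i+4}(f)\cong E_i(Y),\qquad V_{i+4}(f)\cong V_i(Y)\qquad\mbox{\em for all }i\le j+2 .$$

\begin{proof}
Again we treat $E$, using only \ref{dual}. Multiplying the components of $Y$ by affine spaces, we may assume that $Y$ has pure dimension $e>j+1$. As $V_0(Y)=0$, the function $g$ is non-constant on each component.

\vspace{1mm}
{\em Step 1: configurations in the fibers of $g$.} Put $C=Rg_!\Z[2e-2]$, and let $\varpi$ map $\C$ to a point. Consider the triangle
$$C'\to C\to C_0=\varpi^!R\varpi_!C .$$
The complex $C_0$ is constant, with stalk $C_*(Y)$, and $R\Gamma_c(\C,C')=0$. At a generic point, $C\to C_0$ is induced by the inclusion of the fiber in $Y$. So the generic stalk of $C'$ lies in cohomological degrees $\le-j$. If the finite set $B$ contains the singular points of $C'$, then
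$$\bigoplus_{b\in B}C'_b\cong R\Gamma_c(\C\setminus B,C')[1].$$
Hence $C'$ lies in degrees $\le1-j$. Since $C$ and $C_0$ lie in degrees $\le0$, the fiber of $C^{\otimes r}\to C_0^{\otimes r}$ also lies in degrees $\le1-j$.

Let $Y_r$ be the $r$-th fiber power of $g$. By (2) and the K\"unneth formula,
\begin{equation*}
E_c^i(Y_r)=0\qquad\mbox{for }i\ge2r(e-1)+3-j.\tag{3}
\end{equation*}
The union $\Delta$ of the diagonals has dimension at most $(r-1)(e-1)+1$, and $2(e-1)>j$. So (3) also holds for $Y_r\setminus\Delta$. It then holds for $B_r=(Y_r\setminus\Delta)/\mathfrak S_r$, with coefficients in any finitely generated $\Z[\mathfrak S_r]$-module. To see this, write the module as a quotient of a free one and use descending induction on $i$.

\vspace{1mm}
{\em Step 2: a discriminant of codimension two.} Embed $Y$ as a closed subvariety of an affine space. For generic linear coordinates we have $\|y\|\le c(1+\max_{i\le e}|x_i(y)|)$ on $Y$. Put $d=j+2$. Let $\mathcal L$ be the affine space of maps to $\C^{e+1}$ of the form
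$$l=(x_1^{d+1},\dots,x_e^{d+1},0)+(\mbox{a polynomial map of degree}\le d).$$
Write $\mathcal L\times\C=\C^N$, and take its last coordinate $s$ as the function.

Let $\Sigma_r$ be the variety of pairs $(l,\{y_1,\dots,y_r\})\in\mathcal L\times B_r$ such that all $l(y_i)=0$. Define $\nu_r:\Sigma_r\to\C^N$ by $l$ and the common value $g(y_i)$. The zeros of $l$ on $Y$ stay bounded when $l$ does. So $\nu_1$ is finite, and its image $\Sigma$ is closed.

For $r\le d+1$, interpolation shows that $\Sigma_r\to B_r$ is an affine bundle of rank $N-1-r(e+1)$. For such $r$ we get $\dim\Sigma_r\le N-2r$, and
\begin{equation*}
E_c^{2N-i}(\Sigma_1)=E_{i-4}(Y),\qquad E_c^i(\Sigma_r,\operatorname{sgn})=0\quad\mbox{for }i\ge2N+1-4r-j.\tag{4}
\end{equation*}

The sheaf $\cS_r=\nu_{r!}\operatorname{sgn}$ is the alternating part of the direct image of $\Z$ from the $r$-th fiber power of $\nu_1$. The \v Cech differential gives a complex
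$$0\to\Z_\Sigma\to\cS_1\to\cS_2\to\cdots .$$
It is exact, because each stalk over $\Sigma$ is the augmented cochain complex of a simplex. So $\mathcal Q=\cS_1/\Z_\Sigma$ has a resolution
$$\cS_2\to\dots\to\cS_d\to\cS',$$
with $\cS_r$ in degree $r-2$ and $\cS'\subset\cS_{d+1}$ in degree $d-1$.

By (4), $\cS_r$ contributes nothing to $E_c^i(\Sigma,\mathcal Q)$ for $i\ge2N-1-3r-j$. The support of $\cS'$ has dimension at most $N-2d-2$, so $\cS'$ contributes nothing for $i>2N-3d-5$. Hence $E_c^i(\Sigma,\mathcal Q)=0$ for $i\ge2N-7-j$. Therefore
$$E_c^{2N-i}(\Sigma)\cong E_{i-4}(Y)\qquad\mbox{for }i\le j+6 .$$

{\em Step 3: the polynomial.} Let $p_1,\dots,p_\rho$ generate the ideal of $\Sigma$, and put
$$f=s+z_1p_1+\dots+z_\rho p_\rho\qquad\mbox{on }\C^N\times\C^\rho .$$
Over a point of $(\C^N\setminus\Sigma)\times\R$, the set $\{\Re(e^{-i\theta}f)\le0\}$ is a closed half-space, which has no compactly supported cohomology. On $\Sigma\times\C^\rho$ we have $f=s$. So (1) gives $E_i(f)=E_c^{2N-i}(\Sigma)$.

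As $\Sigma$ has codimension at least two, the $p_i$ have no common factor. Thus $f-b$ is irreducible for every $b$. The generic fiber is smooth, and a dense Zariski open subset of it is an affine bundle over the simply connected space $\C^N\setminus\Sigma$. So it is simply connected.
\end{proof}

\section{Integral Alexander modules}

Recall from [DN, 2.6] that $f$ is {\em h-good} if the pair $(T_b,F)$ is $n$-connected for the tube $T_b$ around each special fiber. For $n>1$, this holds whenever $F$ is $(n-1)$-connected, by [DN, 2.1 and 2.6]. If $f$ is h-good and $n>1$, then $\pi_n(M_X)=H_n(\F,\Z)$, and this group is a quotient of $H_n(F,\Z)$ [DN, 2.10]. In particular, it is finitely generated over $\Z$.

\subsection{Theorem}\label{B}
{\em Let $A$ be a finitely generated $\Lambda_\Z$-module, and let $\ell\ge1$. Assume that on the torsion of $A\otimes\C$ the eigenvalues of $t$ are roots of unity and its Jordan blocks have size at most $\ell$.

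(i) For all $n\ge q\ge2\ell+12$, there is an irreducible polynomial $f:\C^{n+1}\to\C$ with connected generic fiber and $H_q(\F,\Z)\cong A$.

(ii) If $A$ is finitely generated over $\Z$ and $n=q$, then $f$ can be chosen h-good. In that case $\pi_n(M_X)\cong A$.}

\vspace{2mm}
In particular, arbitrary finite modules occur in (ii); compare the question on $\Z$-torsion in [DN, 4.6(1)].

\subsection{Five objects}\label{obj}
Put $k=\ell-1$. Fix $m\ge2$, to be chosen later, and put $\zeta=e^{2\pi i/m}$. Consider data $x=(S,s,T,\beta)$, where $S$ is a variety with function $s$, $T$ is an algebraic group, and $\beta:S\to T$ is a map. We use the following five objects, where $w$ is the coordinate on $S$.
$$\begin{array}{c|cccc}
&S&s&T&\beta\\ \hline
{*}&\C&w&1&1\\
p&\mbox{point}&1&1&1\\
p'&\mbox{point}&1&\C^*&\zeta\\
c&\C^*&w^m&1&1\\
c'&\C^*&w^m&\C^*&w
\end{array}$$
A morphism consists of a map $S\to S'$ and an algebraic homomorphism $T\to T'$, compatible with $s$ and $\beta$. This defines a category $\cI$, with final object $*$. Let $\Z\cI$ be its additive envelope: we allow integral combinations of morphisms and finite direct sums.

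For $\emptyset\ne I\subset\{0,\dots,k\}$, put
$$\cP_I(x)=\Big\{(\sigma,(y_i))\in S\times T^I:\ \prod y_i=\beta(\sigma)\Big\},$$
with the function $s(\sigma)$, and put $\cP_\emptyset(x)=\emptyset$. Inserting coordinates equal to 1 makes $\cP(x)$ a $(k+1)$-cube, indexed by the complements of the sets $I$. It is functorial in $x$. This is Beilinson's construction of truncated path modules [DG, \S3]; we give the integral computation that we need.

Put $\Theta(x)=E_{k+1}(\cP(x))$. For $x\neq*$, let $\Pi(x)$ be the set of connected components of
$$\{(\sigma,\lambda,\mu)\in S\times\C\times\operatorname{Lie}T:\ e^\lambda=s(\sigma),\ \exp\mu=\beta(\sigma)\}.$$

\subsection{Lemma}\label{path}
{\em (i) $E_*(\cP(x))$ is concentrated in degree $k+1$, and $\Theta(*)=0$. For $x\ne*$, the module $\Theta(x)$ is naturally a quotient of $\Z[\Pi(x)]$, and
$$\Theta(p)=\Lambda_\Z,\qquad\Theta(c)=\Lambda_\Z/(t^m-1),\qquad\Theta(c')=\Lambda_\Z/(t^m-1)^{k+1}.$$

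(ii) $V_*(\cP(x))$ is zero for $x=*$. It is concentrated in degree $k$ for $x=p,p'$, and it equals $E_*(\cP(x))$ for $x=c,c'$.}

\begin{proof}
The case $x=*$ follows from \ref{EV}(d). For the others we first compute the ordinary homology of the fiber of $\cP(x)$ over a point $\sigma\in S$. If $T=1$, the total complex is the shifted cochain complex of a $k$-simplex, and we get $\Z$ in degree $k$.

Let $T=\C^*$. The fibers form a locally trivial family as $b=\beta(\sigma)$ varies. A logarithm $\mu$ of $b$ defines a $k$-cycle $[\mu]$, formed by the simplices $(\tau_i)\mapsto(e^{\tau_i\mu})$, where $\tau_i\geq0$ and $\sum\tau_i=1$. These cycles are natural in $(T,b,\mu)$.

Take $b=e^{2\pi i\theta}$ with $0<\theta<1$, and retract $\C^*$ onto the circle. The cube then computes the homology of a $k$-torus relative to the union of the subsets $\{y_i=1\}$. The complement of this union consists of the $k+1$ open cells
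$$\Big\{0<\theta_i<1,\ \sum\theta_i=\theta+l\Big\},\qquad0\le l\le k .$$
So the homology is $\Z^{k+1}$, in degree $k$.

For $\nu\ge0$, the cycle $[2\pi i(\theta+\nu)]$ covers the $l$-th cell $\binom{\nu-l+k}{k}$ times. These numbers are polynomials of degree $k$ in $\nu$, and for $0\le\nu\le k$ they form a unitriangular matrix. The monodromy $\tau$ in the variable $b$ sends $[\mu]$ to $[\mu+2\pi i]$. Hence the homology is $\Z[\tau^{\pm1}]/(\tau-1)^{k+1}$, generated by the classes $[\mu]$.

The components of $\tilde S$ are contractible, so (i) now follows from \ref{EV}(b). For $c'$, we identify $\Pi(c')$ with $\Z$ by $(\lambda-m\mu)/2\pi i$; then $\tau=t^{-m}$. For (ii), note that $V_*=H_*$ when the function is constant, and use \ref{EV}(c).
\end{proof}

\subsection{Two kinds of morphisms}\label{mor}
(a) For $\nu\in\Z$, the point $w=\zeta^{-\nu}$ and the homomorphism $y\mapsto y^{-\nu}$ define a morphism $\varphi_\nu:p'\to c'$. The elements of $\Pi(p')$ are $(\lambda,\mu)=2\pi i\,(l,u/m)$, with $l\in\Z$ and $u\equiv1\bmod m$. The morphism $\varphi_\nu$ sends such an element to $t^{l+\nu u}$. So, for $Q=\sum a_\nu t^\nu$, the image of $\Theta(\sum a_\nu\varphi_\nu)$ is generated by the elements $Q(t^u)$ with $u\equiv1\bmod m$.

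Take $Q=\Phi_d^j$, where $\Phi_d$ is the cyclotomic polynomial, $d\mid m$ and $j\le k+1$. Then $Q(t)$ divides every $Q(t^u)$ and also $(t^m-1)^{k+1}$. So the cokernel is $\Lambda_\Z/\Phi_d^j$.

(b) For $x\ne*$, fix an element $1_x\in\Pi(x)$. There are exactly $m$ morphisms $x\to c$, and evaluation at $1_x$ is a bijection $\Z\Hom(x,c)\to\Theta(c)$. For $x=p,c,c'$, the element $1_x$ generates $\Theta(x)$ over $\Lambda_\Z$.

\subsection{Lemma}\label{alg}
{\em For a suitable $m$, there is a complex $C_2\to C_1\to C_0$ in $\Z\cI$ such that $C_0$ is a sum of copies of $c$, and the middle homology of $\Theta(C_\bullet)$ is $A$. If $A$ is finitely generated over $\Z$, one can arrange that $C_1$ involves only $c$ and $c'$, and that $\Theta(C_1)\to\Theta(C_0)$ is onto.}

\begin{proof}
The ring $\Lambda_\Z$ is regular and factorial of dimension two, and the residue fields of its maximal ideals are finite. By [Bo, \S4.4, Th\'eor\`emes 4 and 5], $A$ maps with finite kernel and cokernel to the direct sum of a torsion-free module and modules $\Lambda_\Z/\mathfrak p^j$, with $\mathfrak p$ prime of height one. The torsion-free part has finite index in its bidual. The bidual is projective, hence free [Sw]. We get a map $A\to A_0$ with finite kernel $K$ and finite cokernel. By the hypothesis, $A_0$ is a sum of modules $\Lambda_\Z$, $\Lambda_\Z/(\nu)$ with $\nu\in\Z$, and $\Lambda_\Z/\Phi_d^j$ with $j\le k+1$.

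By the Artin--Rees lemma, $K$ injects into the finite module $B=A/(\operatorname{Ann}K)^\nu A$ for large $\nu$. So there is an exact sequence
$$0\to A\to A_0\oplus B\to B'\to0$$
with $B'$ finite. Choose $m$ divisible by all the $d$ that occur, and such that $t^m=1$ on $B$ and $B'$.

The module $A_0\oplus B$ is the cokernel of $\Theta(G_1)\to\Theta(G_0)$ for some morphism $G_1\to G_0$ in $\Z\cI$, with $G_0$ a sum of copies of $p,c,c'$. Indeed, we use $p$ for $\Lambda_\Z$ and $\Lambda_\Z/(\nu)$, we use \ref{mor}(a) for $\Lambda_\Z/\Phi_d^j$, and we use a presentation over $\Z\Hom(c,c)=\Lambda_\Z/(t^m-1)$ for $B$. The beginning of a free resolution of $B'$ over the same ring gives a complex $L_2\to L_1\to L_0$ of sums of copies of $c$.

By \ref{mor}(b), the map $\Theta(G_0)\to B'$ lifts to a morphism $G_0\to L_0$. For each summand $x$ of $G_1$, the composite $x\to L_0$ sends $1_x$ into the image of $\Theta(L_1)$. By \ref{mor}(b) again, it factors through $L_1$. The mapping cone
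$$G_1\oplus L_2\to G_0\oplus L_1\to L_0$$
is the required complex: after applying $\Theta$, its middle homology is $\ker(A_0\oplus B\to B')=A$, and its last map is onto. If $A$ is finitely generated over $\Z$, only cyclotomic summands occur in $A_0$, so $p$ does not occur in $G_0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
{\em Step 1: a simplicial object.} Identify the objects of $\cI$ with the presheaves that they represent. We build a simplicial presheaf $Z$, starting from $*$.

For each summand $x$ of $C_0$, attach a cell $x\times\Delta^2$ with its boundary collapsed. The value of the resulting presheaf $Z^{(2)}$ at an object $y$ is a bouquet of 2-spheres, with $\pi_2=\Z\Hom(y,C_0)$.

For each summand $y$ of $C_1$, represent its differential by a simplicial map $K\to Z^{(2)}(y)$, where $K$ is a finite triangulation of $S^2$. Attach $y\times\operatorname{Cone}(K)$ along $y\times K$. The values $Z^{(3)}(y)$ of the resulting presheaf are simply connected. So $\pi_3(Z^{(3)}(y))$ maps onto
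$$H_3(Z^{(3)}(y))=\ker\big(\Z\Hom(y,C_1)\to\Z\Hom(y,C_0)\big).$$
We can therefore attach 4-cells in the same way, realizing $C_2\to C_1$.

Each $Z_\nu$ is a finite disjoint union of objects of $\cI$. Let $\Psi$ be an additive functor on $\Z\cI$ with $\Psi(*)=0$. The filtration by cells shows that the chain complex $\Psi(Z_\bullet)$ has the homology of $\Psi(C_\bullet)[2]$.

\vspace{1mm}
{\em Step 2: a cube.} We subdivide barycentrically the part of $Z$ in degrees $\le4$. For $J=\{j_0<\dots<j_\nu\}\subset\{0,\dots,4\}$, let $Z_J$ be a disjoint union of copies of $Z_{j_\nu}$. There is one copy for each chain of faces of $\Delta^{j_\nu}$ of dimensions $j_0,\dots,j_\nu$. Put $Z_\emptyset=*$. Forgetting members of a chain, and applying the face map of the largest remaining member, gives maps $Z_J\to Z_{J'}$ for $J'\subset J$. The complex $\bigoplus_J\Psi(Z_J)[|J|]$ is the subdivision of $\Psi(Z_4)\to\dots\to\Psi(Z_0)$, shifted by one. So its homology in degree $i\le4$ is $H_{i-3}(\Psi(C_\bullet))$.

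The cubes $\cP(Z_J)$ together form a $(k+6)$-cube $Y_\bullet$. Filter its total complex by $|J|$. By \ref{path}(i), the spectral sequence for $E$ has a single row, given by $\Psi=\Theta$. Thus
$$E_{k+5}(Y_\bullet)\cong A .$$
For $V$ there are two rows, given by $\Psi=V_k\cP$ and $\Psi=V_{k+1}\cP$. The first functor vanishes on $C_0$, so $V_i(Y_\bullet)=0$ for $i\le k+3$. In case (ii) it also vanishes on $C_1$, and the second functor makes $C_1\to C_0$ onto. Then $V_{k+4}(Y_\bullet)=0$ as well.

\vspace{1mm}
{\em Step 3: a polynomial.} Proposition \ref{cube} gives a smooth affine variety $Y$, with a shift by $k+6$. Applying \ref{cube} to the 1-cube $\emptyset\to Y$ shifts by one more. So for every $q\ge2k+14=2\ell+12$, we get $Y$ with
$$E_{q-3}(Y)\cong A,\qquad V_i(Y)=0\quad\mbox{for }i\le q-5 .$$
In case (ii) we also have $V_{q-4}(Y)=0$. Proposition \ref{poly}, with $j=q-5$, gives an irreducible $f$ with $H_q(\F,\Z)=E_{q+1}(f)\cong A$. Together with \ref{lef}, this proves (i).

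In case (ii), $F$ is simply connected and $\tilde H_{i-1}(F)=V_i(f)=0$ for $i\le q$. So $F$ is $(q-1)$-connected. By \ref{lef}, this remains true after restriction to a generic $\C^{q+1}$. The restricted polynomial is therefore h-good.\qed

\section{An example}

\subsection{}\label{ex}
On $\C^2$ put $h=1+xy$, $g=x(x-1)h$ and $M=\{h\ne0\}$. Then $\{g\neq0\}=F\times\C^*$, with $F=\C\setminus\{0,1\}$. The space $H^1(M)$ is spanned by $\dl h$, and $H^2(M)$ is spanned by
$$\dl g\wedge\dl x=dy\wedge dx/h .$$
The class $\dl x$ spans $H^1(F)/H^1(M)$. As in \ref{block}, $E_*(M,g)$ with complex coefficients is $\Lambda/(t-1)^2$, in degree 2.

For $k\ge1$ and $d\ge2$, consider on $\C^{2k+1}$ the reduced polynomial
$$f=\sum_{j=1}^kx_j(x_j-1)(1+x_jy_j)+z^d\prod_{j=1}^k(1+x_jy_j)^d .$$
Let $a^d=1$ with $a\ne1$. By \ref{TS} and \ref{susp}, the $(t-a)$-torsion of $H_{2k}(\F,\C)$ is the $k$-th tensor power of a unipotent block of size two, twisted by $a$. Hence it is
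$$\bigoplus_{0\le i\le k/2}\big(\Lambda/(t-a)^{k+1-2i}\big)^{\binom ki-\binom k{i-1}}.$$
It contains a block of size $k+1=\kappa_a(2k)$. Adding the variables $u$ and $v$, as in the proof of \ref{A}, gives reduced polynomials attaining $\kappa_a(q)$ in all the other cases where $\kappa_a(q)\ge2$.

\subsection{Remarks}\label{rem}
(1) Theorem \ref{A} prescribes the Jordan type at one root of unity at a time, and the polynomials in its proof need not be reduced. Theorem \ref{B} prescribes the whole integral module, with $f$ irreducible, but in a slightly higher degree.

(2) Let $A$ be as in \ref{B}, with $\ell$ minimal. We do not decide in which of the degrees $2\ell-2\le q<2\ell+12$ the module $A$ occurs. The bounds of \ref{bound} are not always sufficient there. For example, $H_1(\F,\Z)/(t-1)$ embeds in the free abelian group $H_1(M_X,\Z)$. So $\Lambda_\Z/(t+1)$ does not occur in degree one.

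\end{document}
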